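\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cTT}{\mathcal{T}^{\textup{\texttt{thresh}}}}
\newcommand{\hel}{d_{\mathrm{h}}}
\newcommand{\nstar}{n^{\ast}}
\newcommand{\nide}{n^{\ast}_{\textup{\texttt{identical}}}}
\newcommand{\nnid}{n^{\ast}_{\textup{\texttt{non-identical}}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Communication-constrained hypothesis testing:\\
A one-pass proof of the reverse data processing inequality}
\author{Claude}
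\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit simple binary hypothesis testing when every sample must be compressed
to one of $D$ messages. Pensia, Jog, and Loh proved that on an alphabet of size
$k$, compression multiplies the sample complexity $\nstar$ by
$O(\max\{1,\min\{k,\log \nstar\}/D\})$, and that the logarithm cannot be removed.
Their theorem rests on a reverse data processing inequality for $f$-divergences.
We give a short proof of this inequality, with fewer hypotheses and smaller
constants. The quantizer scans the alphabet in order of likelihood ratio and
closes a cell whenever a fixed quota is met. One summation by parts then bounds
the loss for every $D$, giving both terms of the minimum. We also prove the
matching lower bound directly for all channels, without using the optimality of
threshold tests.
\end{abstract}

\section{Introduction}
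\label{sec:intro}

Limits on memory~\cite{HC70}, privacy~\cite{DJW18}, and
communication~\cite{Tsi93,ACT20} often keep a statistician from working with raw
data. This paper concerns the most basic problem with limited communication. Two
distributions $p$ and $q$ on $k$ symbols are known, and $n$ users hold independent
samples from one of them. Every user sends one of $D$ possible messages to a
server, which must name the distribution.

A server that sees the samples themselves needs $\nstar=\Theta(1/\hel^2(p,q))$ of
them, where $\hel$ is the Hellinger distance. The main theorem of Pensia, Jog, and
Loh~\cite{PJL24} says that with $D$ messages,
\begin{equation}
\label{eq:intro}
O\left(\nstar\max\left\{1,\frac{\min\{k,\log \nstar\}}{D}\right\}\right)
\end{equation}
users suffice, that a suitable quantizer can be computed in polynomial time, and
that the bound is tight in the worst case. The substance of the upper bound is a
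\emph{reverse data processing inequality}~\cite[Theorem 3.2]{PJL24}: for a class of
$f$-divergences that includes $\hel^2$, thresholding the likelihood ratio at $D-1$
well-chosen points preserves the divergence up to a logarithmic factor.

\paragraph{Earlier proofs}
The proof in~\cite{PJL24} separates likelihood ratios far from $1$ from those near
$1$. For the latter, it approximates $f$ by a power and applies a reverse Markov
inequality with $D-1$ thresholds. That inequality needs two arguments of its own: a
selection of the heaviest atoms for the dependence on $k$, and an integration over
dilations of a geometric grid for the logarithm. Compton and Li~\cite{CL26} give a
two-page version of this method for the Hellinger distance and $D=2$. Kazemi,
Pensia, and Jog~\cite{KPJ25} extend the inequality to a class containing the
Hellinger-$\lambda$ divergences.

Earlier, Bhatt, Nazer, Ordentlich, and Polyanskiy~\cite{BNOP21} obtained matching
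upper and lower bounds for mutual information with a binary input. As observed
in~\cite{PJL24}, their result implies the Hellinger case. Their quantizer is built
in two stages: a geometric grid gives logarithmically many cells, and the $D-1$ most
informative cells are then retained. Both approaches therefore lay down a grid and
then optimize over it, which suggests a question:
\begin{center}
\emph{Can the $D$ cells be constructed directly, and analyzed by a single
computation?}
\end{center}

\paragraph{A single scan}
We show that they can. Sort the symbols by likelihood ratio, and add them to an open
cell until a simple lower bound on its contribution to the divergence reaches a quota
$s$. Then close the cell and open another. If $D-1$ cells close, we have collected
$(D-1)s$. If fewer close, we can afford to keep all of them, and little has been lost
on the way because the open cell always stayed below the quota.

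The closing rule is an analogue of the next-fit rule for bin covering~\cite{AJKL84}.
Two ingredients of the analysis come from the earlier proofs. Like~\cite{BNOP21}, we
measure a symbol by the value of the divergence's integrand, and like~\cite{PJL24},
we obtain the logarithm by integrating a function of the form $\min\{1,s/t\}$. What
we add is the use of the scan and its loss identity~\eqref{eq:identity}, which
replace the grid, the optimization, and the separate argument for $k$. Other
algorithms for quantization include dynamic programming~\cite{KY14} and greedy
pairwise merging, whose additive loss is analyzed in~\cite{KT17}.

\paragraph{Our contributions}
\begin{enumerate}
\item (Reverse data processing.) We prove the inequality for every $f$-divergence
with a bounded integrand, with no symmetry or growth assumption
(Theorem~\ref{thm:main}). This contains Theorem 3.2 and Corollary 3.4
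of~\cite{PJL24}, and reduces their constants $52C_2/C_1$ and $1800$ to $12$. The
channel is found by one sort and one scan.
\item (Tightness.) We analyze a variant of the hard instance of~\cite{PJL24} by an
estimate that applies to every channel, randomized or not (Lemma~\ref{lem:tight}).
\item (Simple binary hypothesis testing.) We deduce the bound~\eqref{eq:intro} and
its tightness (Theorems~\ref{thm:upper} and~\ref{thm:lower}).
\end{enumerate}
Section~\ref{sec:prelim} collects the definitions and the textbook facts that we
need. Section~\ref{sec:rdpi} proves the inequality and its tightness, and
Section~\ref{sec:testing} translates both into sample complexity bounds.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Notation}
We follow the notation of~\cite{PJL24}. Logarithms are natural unless a base is
shown. The set of distributions on $[k]=\{1,\dots,k\}$ is $\Delta_k$, and
$p(S)=\sum_{i\in S}p_i$. Symbols with $p_i=q_i=0$ are discarded, so the ratio
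$p_i/q_i\in[0,\infty]$ is always defined. The set of all channels, possibly
randomized, with $D$ outputs is $\cT_D$, and $\bT p$ is the output distribution of
$\bT$ on input $p$. In running times, an arithmetic operation, a comparison, or an
evaluation of $f$ or $\log$ counts as one step.

\subsection{Definitions and basic facts}

\begin{definition}[$f$-divergence]
\label{def:fdiv}
Throughout, $f:(0,\infty)\to[0,\infty)$ is convex with $f(1)=0$, and
\[
I_f(p,q):=\sum_i q_i f(p_i/q_i).
\]
Boundary terms are given by $f(0)=\lim_{x\downarrow0}f(x)$, $0f(0/0)=0$, and
$0f(a/0)=a\lim_{x\to\infty}f(x)/x$ for $a>0$. The choice $f(x)=(\sqrt x-1)^2$ gives
$\hel^2(p,q)=\sum_i(\sqrt{p_i}-\sqrt{q_i})^2\le2$.
\end{definition}

\begin{fact}[Standard consequences of convexity]
\label{fact:div}
\leavevmode
\begin{enumerate}
\item (Monotonicity.) The function $f$ is nonincreasing on $[0,1]$.
\item (Exchanging the arguments.) The function $\tilde f(x):=xf(1/x)$ also satisfies
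Definition~\ref{def:fdiv}, and $bf(a/b)=a\tilde f(b/a)$ for all $a,b\ge0$.
\item (Data processing.) Every channel $\bT$ satisfies
$I_f(\bT p,\bT q)\le I_f(p,q)$.
\end{enumerate}
\end{fact}

Call two distributions \emph{distinguishable} if some test between them has two
error probabilities summing to at most $0.1$. The next fact is classical (see, e.g.,
\cite[Chapter 2]{Tsy09}); we include the proof to fix the constants.

\begin{fact}[Testing and Hellinger distance]
\label{fact:testing}
Let $P=\prod_{j=1}^n p^{(j)}$, $Q=\prod_{j=1}^n q^{(j)}$, and
$H=\sum_{j=1}^n\hel^2(p^{(j)},q^{(j)})$. Then $P$ and $Q$ are distinguishable if
$H\ge5$, and are not distinguishable if $H\le1$.
\end{fact}

\begin{proof}
The least sum of error probabilities is $\delta=\sum_x\min\{P(x),Q(x)\}$. The affinity
\[
\beta:=\sum_x\sqrt{P(x)Q(x)}=\prod_j\left(1-\tfrac12\hel^2(p^{(j)},q^{(j)})\right)
\]
lies between $1-H/2$ and $e^{-H/2}$. Clearly $\delta\le\beta$, and Cauchy--Schwarz
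gives $\beta^2\le2\delta$. Hence $\delta\le e^{-5/2}<0.1$ if $H\ge5$, and
$\delta\ge1/8$ if $H\le1$.
\end{proof}

\subsection{Testing under communication constraints}

\begin{definition}[Sample complexities]
For $p\ne q$, let $\nstar(\{p,q\})$ be the least $n$ for which $p^{\otimes n}$ and
$q^{\otimes n}$ are distinguishable. Let $\nnid(\{p,q\},\cT_D)$ be the least $n$ for
which $\prod_{j=1}^n\bT_jp$ and $\prod_{j=1}^n\bT_jq$ are distinguishable for some
$\bT_1,\dots,\bT_n\in\cT_D$. Requiring $\bT_1=\dots=\bT_n$ defines
$\nide(\{p,q\},\cT_D)$.
\end{definition}

By Fact~\ref{fact:testing} and the bound $\hel^2\le2$,
\begin{equation}
\label{eq:nstar}
\frac{1}{\hel^2(p,q)}\le\nstar(\{p,q\})\le
\left\lceil\frac{5}{\hel^2(p,q)}\right\rceil\le\frac{7}{\hel^2(p,q)}.
\end{equation}

\begin{definition}[Threshold channel]
Thresholds $0<\gamma_1\le\dots\le\gamma_{D-1}<\infty$ define the channel
$i\mapsto|\{j:\gamma_j\le p_i/q_i\}|$. The set of these channels is $\cTT_D$.
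\end{definition}

If the sorted list of distinct likelihood ratios is cut into at least $2$ and at most
$D$ intervals, then some channel in $\cTT_D$ has these intervals as its cells. Indeed,
we can place a threshold strictly inside each gap between intervals, and repeat one
threshold until there are $D-1$.

\section{Reverse data processing inequality for threshold channels}
\label{sec:rdpi}

We first state the inequality and derive the versions in~\cite{PJL24} from it. The
proof is in Section~\ref{sec:proof}, and tightness is proved in
Section~\ref{sec:tight}.

\subsection{Main result}

\begin{theorem}[Reverse data processing inequality]
\label{thm:main}
Let $p,q\in\Delta_k$ satisfy $I_f(p,q)>0$, and let $B<\infty$ be such that
\begin{equation}
\label{eq:bounded}
q_if(p_i/q_i)\le B\max\{p_i,q_i\}\qquad\text{for all } i\in[k].
\end{equation}
For every $D\ge2$, one can find in $O(k\log k+D)$ steps a channel $\bT\in\cTT_D$ with
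\begin{equation}
\label{eq:main}
1\le\frac{I_f(p,q)}{I_f(\bT p,\bT q)}\le4\left(1+\frac{L}{D-1}\right),
\qquad\text{where } L:=\min\left\{k,\ \log\frac{4B}{I_f(p,q)}\right\}.
\end{equation}
\end{theorem}

Summing~\eqref{eq:bounded} shows that $I_f(p,q)\le2B$, so $L$ is positive.

In~\cite{PJL24}, a divergence is called \emph{well-behaved} if $\tilde f=f$ and there
are positive constants $\alpha,\kappa,C_1,C_2$ with
$C_1x^\alpha\le f(1+x)\le C_2x^\alpha$ on $[0,\kappa]$.

\begin{corollary}[Well-behaved divergences]
\label{cor:well}
Let $I_f$ be well-behaved, and let $p,q\in\Delta_k$ and $\nu\in[0,1]$ satisfy
$\min\{p_i,q_i\}\ge\nu\max\{p_i,q_i\}$ for all $i$. Assume that $I_f(p,q)>0$ and
$f(\nu)<\infty$. For every $D\ge2$, one can find in $O(k\log k+D)$ steps a channel
$\bT\in\cTT_D$ with
\[
1\le\frac{I_f(p,q)}{I_f(\bT p,\bT q)}\le
\frac{4f(\nu)}{f(1/(1+\kappa))}+12\max\left\{1,\frac RD\right\},
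\]
where $R:=\min\{k,\ 1+\log(4C_2\kappa^\alpha/I_f(p,q))\}$.
\end{corollary}

\begin{proof}
By Fact~\ref{fact:div} and $\tilde f=f$, condition~\eqref{eq:bounded} holds with
$B=f(\nu)$. The number $b:=f(1/(1+\kappa))=f(1+\kappa)/(1+\kappa)$ lies in
$(0,C_2\kappa^\alpha]$. Since $\log B\le B/b+\log b$, we get $L\le B/b+R$. Substitute
this in~\eqref{eq:main} and use $R/(D-1)\le2\max\{1,R/D\}$.
\end{proof}

This is \cite[Theorem 3.2]{PJL24} with $12$ in place of $52C_2/C_1$, which is at
least $52$. The assumptions $I_f(p,q)>0$ and $f(\nu)<\infty$ exclude only the cases in
which that statement is undefined or vacuous.

\begin{corollary}[Hellinger distance]
\label{cor:hel}
For distinct $p,q\in\Delta_k$ and $D\ge2$, let $L=\min\{k,\log(4/\hel^2(p,q))\}$. One
can find in $O(k\log k+D)$ steps a channel $\bT\in\cTT_D$ with
\[
1\le\frac{\hel^2(p,q)}{\hel^2(\bT p,\bT q)}\le4\left(1+\frac{L}{D-1}\right)
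\le12\max\left\{1,\frac LD\right\}.
\]
\end{corollary}

\begin{proof}
Since $(\sqrt{p_i}-\sqrt{q_i})^2\le\max\{p_i,q_i\}$, we may take $B=1$.
\end{proof}

\begin{remark}[Other divergences]
We may also take $B=1$ for $f(x)=\lambda x+1-\lambda-x^\lambda$ with
$\lambda\in(0,1)$. These are the Hellinger-$\lambda$ divergences, for which an
inequality of this form is due to~\cite{KPJ25}. Some boundedness assumption is needed:
for the Kullback--Leibler divergence, the ratio in~\eqref{eq:main} cannot be bounded
in terms of $D$ and the divergence alone~\cite[Section II]{BNOP21}.
\end{remark}

The next lemma shows that Corollary~\ref{cor:hel} is sharp up to a constant factor. It
contains \cite[Lemma 3.6]{PJL24}, which is stated for threshold channels.

\begin{lemma}[Tightness]
\label{lem:tight}
Let $\rho\in(0,1]$, $m=\lfloor\log_4(1/\rho)\rfloor+1$, and $k=2m+1$. There are
$p,q\in\Delta_k$ such that for all $D\ge2$ and all $\bT\in\cT_D$,
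\[
\frac{\rho}{30}\le\hel^2(p,q)\le\frac{\rho}{12}
\qquad\text{and}\qquad
\hel^2(\bT p,\bT q)\le\frac{D\rho}{3m}.
\]
In particular, $\hel^2(\bT p,\bT q)\le(30D/k)\,\hel^2(p,q)$, and $k\ge\log(1/\rho)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Write $I=I_f(p,q)$. Replacing $(p,q,f)$ by $(q,p,\tilde f)$ leaves every summand
unchanged and reverses the order of the likelihood ratios. We may therefore assume that
the symbols with $p_i<q_i$ contribute at least $I/2$. Merge symbols with equal ratios,
which affects neither $I$ nor~\eqref{eq:bounded}, and sort by increasing ratio. Let
$1,\dots,\ell$ be the symbols with $p_i<q_i$, and put $y_i:=f(p_i/q_i)$ for
$i\le\ell$. Then
\[
B\ge y_1\ge\dots\ge y_\ell\ge y_{\ell+1}:=0
\qquad\text{and}\qquad
\sum_{i=1}^{\ell}q_iy_i\ge\frac I2.
\]

\paragraph{The scan}
Set the quota
\[
s:=\frac{I}{4(D-1+L)},
\]
and start with an empty open cell $S$. For $i=1,\dots,\ell$, do the following:
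\begin{quote}
Add $i$ to $S$. If now $q(S)\,y_i\ge s$, close $S$, give it the \emph{credit}
$q(S)\,y_i$, and open a new empty cell.
\end{quote}
A cell $S$ closed at step $i$ has $p(S)/q(S)\le p_i/q_i<1$. By monotonicity, its
contribution $q(S)f(p(S)/q(S))$ to the quantized divergence is at least its credit.

\paragraph{The total credit}
Let $u_i$ be the $q$-mass of the open cell after step $i$, with $u_0=0$. Then
$u_i\le1$, and the closing rule ensures that $u_iy_i\le s$. The credit given at step
$i$ is $(u_{i-1}+q_i-u_i)y_i$, which is zero if no cell closes. Summing by parts,
\begin{equation}
\label{eq:identity}
\text{total credit}=\sum_{i=1}^{\ell}q_iy_i-\Lambda,
\qquad\text{where }\Lambda:=\sum_{i=1}^{\ell}u_i(y_i-y_{i+1}).
\end{equation}
Each term of $\Lambda$ is at most $s$, and $u_i\le\min\{1,s/t\}$ whenever
$y_{i+1}<t\le y_i$. Hence
\[
\Lambda\le sk
\qquad\text{and}\qquad
\Lambda\le\int_0^B\min\left\{1,\frac st\right\}dt\le\frac I4+s\log\frac{4B}{I},
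\]
where we split the integral at $I/4\le B$. Thus $\Lambda\le I/4+sL$, and the total
credit is at least $I/4-sL=(D-1)s$.

\paragraph{The channel}
Keep the first $D-1$ closed cells, or all of them if there are fewer. The credit kept
is at least $(D-1)s$, since each closed cell has credit at least $s$ and the total is
at least $(D-1)s$. Put all remaining symbols, including those with $p_i\ge q_i$, into
one last cell. This cuts the sorted alphabet into at least $2$ and at most $D$
intervals, and so defines a channel $\bT\in\cTT_D$. As $f\ge0$,
\[
I_f(\bT p,\bT q)\ge(D-1)s=\frac{I}{4\left(1+L/(D-1)\right)}.
\]
The other inequality in~\eqref{eq:main} is data processing. Sorting takes
$O(k\log k)$ steps, and scanning and listing the thresholds take $O(k+D)$. \qed

\subsection{Proof of Lemma~\ref{lem:tight}}
\label{sec:tight}

The distributions are a rescaled form of those in~\cite{PJL24}, with a neutral symbol
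added to hold the leftover mass. The plan of bounding each output separately also comes
from that paper. The simplification is the estimate~\eqref{eq:square}, which assumes
nothing about the channel.

Let $\epsilon=\rho/(12m)$. On the alphabet $\{-m,\dots,m\}$, set
\[
q_{\pm j}=\epsilon4^j
\qquad\text{and}\qquad
p_{\pm j}=\epsilon(4^j\pm2^j)
\qquad\text{for } j\in[m].
\]
Since $4^m\le4/\rho$, these symbols have total mass
$2\epsilon\sum_{j=1}^m4^j\le\frac83\epsilon4^m\le\frac89$ under both $p$ and $q$. Give
the remaining mass to the symbol $0$. The symbol $\pm j$ contributes
$\epsilon/(1+\sqrt{1\pm2^{-j}})^2\in[\epsilon/5,\epsilon/2]$ to $\hel^2(p,q)$. Adding
these $2m$ terms proves the first claim.

Now fix $\bT\in\cT_D$ and one of its outputs. Let $t_x\in[0,1]$ be the probability of
this output on input $x$, and let $p'$ and $q'$ be its probabilities under $\bT p$ and
$\bT q$. Then $p'-q'=\epsilon(a_+-a_-)$, where $a_\pm:=\sum_{j=1}^mt_{\pm j}2^j\ge0$.
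Expanding the square and grouping terms by the larger index gives
\begin{equation}
\label{eq:square}
a_\pm^2\le2\sum_{j=1}^mt_{\pm j}2^j\sum_{i=1}^{j}2^i
\le4\sum_{j=1}^mt_{\pm j}4^j\le\frac{4q'}{\epsilon}.
\end{equation}
Therefore
\[
(p'-q')^2\le\epsilon^2\max\{a_+^2,a_-^2\}\le4\epsilon q'
\le4\epsilon\left(\sqrt{p'}+\sqrt{q'}\right)^2,
\]
and so $(\sqrt{p'}-\sqrt{q'})^2\le4\epsilon$. Summing over the $D$ outputs yields
$\hel^2(\bT p,\bT q)\le4D\epsilon=D\rho/(3m)$. The last sentence of the lemma follows
from $\log(1/\rho)\le2m\le k\le3m$. \qed

\section{Simple binary hypothesis testing}
\label{sec:testing}

Fact~\ref{fact:testing} converts the results of Section~\ref{sec:rdpi} into Theorems
4.1 and 4.3 of~\cite{PJL24}, with explicit constants.

\subsection{Upper bound}

\begin{theorem}
\label{thm:upper}
Let $p,q\in\Delta_k$ be distinct, and write $\nstar=\nstar(\{p,q\})$. For every
$D\ge2$,
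\[
\nide(\{p,q\},\cT_D)\le125\,\nstar\max\left\{1,\frac{\min\{k,\log\nstar\}}{D}\right\}.
\]
A threshold channel achieving this bound can be found in $O(k\log k+D)$ steps.
\end{theorem}

\begin{proof}
Give every user the channel $\bT$ of Corollary~\ref{cor:hel}.
Applying~\eqref{eq:nstar} to $(\bT p,\bT q)$ and then to $(p,q)$, we obtain
\[
\nide(\{p,q\},\cT_D)\le\frac{7}{\hel^2(\bT p,\bT q)}
\le28\,\nstar\left(1+\frac{\min\{k,\log(4\nstar)\}}{D-1}\right).
\]
The factor in parentheses is at most $1+\log4+2\min\{k,\log\nstar\}/D$, and
$28(3+\log4)<125$.
\end{proof}

\subsection{Lower bound}

The lower bound in~\cite{PJL24} passes through the optimality of threshold
tests~\cite{Tsi93} and a comparison of identical with non-identical channels. Because
Lemma~\ref{lem:tight} covers every channel, we can apply Fact~\ref{fact:testing}
directly.

\begin{theorem}
\label{thm:lower}
For every $n_0\in\N$, there are distributions $p$ and $q$ on
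$k=2\lfloor\log_4n_0\rfloor+3$ symbols such that
\begin{enumerate}
\item $12n_0\le\nstar(\{p,q\})\le210n_0$, and
\item $\nnid(\{p,q\},\cT_D)\ge2n_0\log(n_0)/D$ for every $D\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $p$ and $q$ from Lemma~\ref{lem:tight} with $\rho=1/n_0$. The first claim follows
from~\eqref{eq:nstar}. If the outputs of $\bT_1,\dots,\bT_n\in\cT_D$ are
distinguishable, then Fact~\ref{fact:testing} gives
\[
1<\sum_{j=1}^n\hel^2(\bT_jp,\bT_jq)\le\frac{nD}{3mn_0}.
\]
The second claim follows because $3m\ge3\log_4n_0\ge2\log n_0$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

A single scan with a fixed quota attains the worst-case optimal cost of communication
in simple binary testing. The analysis uses only that the integrand is nonnegative,
bounded, and monotone on each side of likelihood ratio $1$. This explains why the
symmetry of $f$ and its behavior near $1$ can be dropped from the hypotheses.

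We have not revisited the robust and $M$-ary results of~\cite{PJL24}. Wherever their
proofs invoke the preservation of Hellinger distance, Corollary~\ref{cor:hel} can be
substituted. With more than two hypotheses, the symbols no longer have a natural linear
order, and we do not know whether the scan has a useful analogue in that setting.

\begin{thebibliography}{BNOP21}

\bibitem[ACT20]{ACT20}
J.~Acharya, C.~L. Canonne, and H.~Tyagi.
Inference under information constraints II: Communication constraints and shared
randomness.
\emph{IEEE Transactions on Information Theory}, 66(12), 2020.

\bibitem[AJKL84]{AJKL84}
S.~F. Assmann, D.~S. Johnson, D.~J. Kleitman, and J.~Y.-T. Leung.
On a dual version of the one-dimensional bin packing problem.
\emph{Journal of Algorithms}, 5(4), 1984.

\bibitem[BNOP21]{BNOP21}
A.~Bhatt, B.~Nazer, O.~Ordentlich, and Y.~Polyanskiy.
Information-distilling quantizers.
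\emph{IEEE Transactions on Information Theory}, 67(4), 2021. arXiv:1812.03031.

\bibitem[CL26]{CL26}
S.~Compton and J.~Li.
Density estimation for Hellinger via minimum-distance estimators: mixtures of
Gaussians, log-concave, and more.
arXiv:2606.11469, 2026.

\bibitem[DJW18]{DJW18}
J.~C. Duchi, M.~I. Jordan, and M.~J. Wainwright.
Minimax optimal procedures for locally private estimation.
\emph{Journal of the American Statistical Association}, 113(521), 2018.

\bibitem[HC70]{HC70}
M.~E. Hellman and T.~M. Cover.
Learning with finite memory.
\emph{Annals of Mathematical Statistics}, 41(3), 1970.

\bibitem[KPJ25]{KPJ25}
H.~Kazemi, A.~Pensia, and V.~Jog.
The sample complexity of distributed simple binary hypothesis testing under
information constraints.
arXiv:2506.13686, 2025. Extended abstract in COLT 2025.

\bibitem[KT17]{KT17}
A.~Kartowsky and I.~Tal.
Greedy-merge degrading has optimal power-law.
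arXiv:1701.02119, 2017.

\bibitem[KY14]{KY14}
B.~M. Kurkoski and H.~Yagi.
Quantization of binary-input discrete memoryless channels.
\emph{IEEE Transactions on Information Theory}, 60(8), 2014. arXiv:1107.5637.

\bibitem[PJL24]{PJL24}
A.~Pensia, V.~Jog, and P.-L. Loh.
Communication-constrained hypothesis testing: Optimality, robustness, and reverse
data processing inequalities.
\emph{IEEE Transactions on Information Theory}, 70(1), 2024. arXiv:2206.02765.

\bibitem[Tsi93]{Tsi93}
J.~N. Tsitsiklis.
Decentralized detection.
In \emph{Advances in Statistical Signal Processing}, volume~2. JAI Press, 1993.

\bibitem[Tsy09]{Tsy09}
A.~B. Tsybakov.
\emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\end{thebibliography}

\end{document}
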